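\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}
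\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Isometric tuples with compact cross-commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to unitary equivalence modulo compact operators, all $n$-tuples of commuting isometries whose cross-commutators $[V_i^*,V_j]$, $i\neq j$, are compact. The essential Taylor spectrum and an index class on its complement are complete invariants. For pairs, the index class reduces to one integer or to the linking numbers of a spectral curve. Besides the doubly commuting models, tuples with thick spectrum require exactly one further building block, of index $-1$. We construct it for every $n$, and show that for $n\geq3$ its cross-commutators cannot all be Hilbert--Schmidt. This answers two questions of De, Sarkar, Shankar and Sankar in the sense of Brown, Douglas and Fillmore. As an application, the shifts of the bidisc, restricted to the closure of any nonzero polynomial ideal, are unitarily equivalent to a compact perturbation of the unrestricted shifts.
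\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every isometry on a Hilbert space is the direct sum of a unitary operator and copies of the unilateral shift. This is the von Neumann--Wold theorem, and nothing as simple holds for several isometries. By an \textit{isometric tuple} we mean a tuple $V=(V_1,\ldots,V_n)$, $n\geq 2$, of commuting isometries on a separable infinite-dimensional complex Hilbert space $\clh$. Its \textit{cross-commutators} are
\[
[V_i^*,V_j]=V_i^*V_j-V_jV_i^*\qquad(i\neq j).
\]
When they vanish, $V$ is \textit{doubly commuting} and has a Wold decomposition \cite{Slo,Sar}. The basic example is $S=(M_{z_1},\ldots,M_{z_n})$ on $H^2(\D^n)$.

De, Sarkar, Shankar and Sankar \cite{DSSS} classified the pairs whose cross-commutator is compact and normal, in terms of four building blocks. They asked for a classification of pairs with compact cross-commutator, and for its analogue for $n$-tuples \cite[Questions 1 and 2]{DSSS}. These are the objects of this paper.

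\begin{definition}
An isometric tuple is essentially doubly commuting if its cross-commutators are compact. Tuples $V$ and $V'$ are essentially equivalent, written $V\approx V'$, if there is a unitary $W$ such that $WV_iW^*-V_i'$ is compact for all $i$.
\end{definition}

Without normality one cannot expect a list of unitary equivalence classes. Indeed, by \cite{BCL}, every unitary and every projection on a finite-dimensional space give a pair with finite rank cross-commutator, and the pair remembers both matrices. The same difficulty arises for operators with compact self-commutator. There it is overcome by the Brown--Douglas--Fillmore theorem \cite{BDF}, which classifies up to essential equivalence. We prove the corresponding theorem for isometric tuples.

Let $\sigma(V)$ and $\sigma_e(V)$ be the Taylor spectrum and the essential Taylor spectrum. For $\lambda$ in $\Omega=\C^n\setminus\sigma_e(V)$, the Koszul complex of $V-\lambda$ defines a Fredholm operator $D_V(\lambda)$. The homotopy class of $\lambda\mapsto D_V(\lambda)$ is the \textit{index class}
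\[
\Ind V\in K^0(\Omega):=[\Omega,\mathrm{Fredholm}].
\]
If $0\in\Omega$, we call $V$ \textit{Fredholm} and put $\ind V=\ind D_V(0)$, normalized so that $\ind S=1$.

\begin{theorem}\label{main}
Let $V$ and $V'$ be essentially doubly commuting $n$-tuples. Then
\[
V\approx V'\quad\Longleftrightarrow\quad\sigma_e(V)=\sigma_e(V')\ \text{ and }\ \Ind V=\Ind V'.
\]
\end{theorem}

To turn this into a list of models we must know which indices occur. Doubly commuting tuples never have negative index. For $n=2$, index $-1$ is attained by the \textit{modified bi-shift} \cite{Pop}, which is multiplication by $z,w$ on $L^2(\T^2)\ominus\overline{zwH^2(\D^2)}$. Its cross-commutator has rank one. Tensoring it with a shift destroys compactness, and for $n\geq3$ there is a real obstruction to simple examples. Nevertheless, examples exist.

\begin{theorem}\label{anti}
\begin{enumerate}
\item For every $n\geq2$ there is an essentially doubly commuting Fredholm $n$-tuple $\check S$ with $\ind\check S=-1$.
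\item If $n\geq3$, every Fredholm isometric $n$-tuple with Hilbert--Schmidt cross-commutators has nonnegative index.
\end{enumerate}
\end{theorem}

We call $\check S$ an \textit{anti-shift}. Put $\partial\D^n=\overline{\D}^n\setminus\D^n$. We say that $V$ has \textit{thick spectrum} if $\partial\D^n\subseteq\sigma_e(V)$, and \textit{thin spectrum} otherwise. For essentially doubly commuting tuples, the spectrum is thick whenever $\sigma(V)$ has an interior point (Lemma \ref{faces}). Write $V^{(m)}$ for the direct sum of $m$ copies of $V$. Let $S_0$ be the direct sum of infinitely many copies of each of the $n$ tuples obtained from $S$ by making one of the shifts bilateral.

\begin{theorem}\label{thick}
An essentially doubly commuting tuple $V$ with thick spectrum is essentially equivalent to exactly one of
\[
S^{(\infty)},\qquad S^{(m)}\ (m\geq1),\qquad S_0,\qquad \check S^{(m)}\ (m\geq1).
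\]
These correspond, respectively, to $V$ not Fredholm, $\ind V=m$, $\ind V=0$ and $\ind V=-m$. Except in the last case, and only then, $V$ is a compact perturbation of a doubly commuting tuple. The last case does not occur if $n\geq3$ and the cross-commutators are Hilbert--Schmidt.
\end{theorem}

For pairs, the remaining case is also explicit. Put $\clw_i=\ker V_i^*$ and $\clw=\ker(V_1V_2)^*$, and consider the pencil
\[
\Lambda_V(\lambda):\clw_1\oplus\clw_2\to\clw,\qquad
x\oplus y\mapsto(V_2-\lambda_2)x-(V_1-\lambda_1)y .
\]
When the spectrum is thin, the local determinants of $\Lambda_V$ define an effective divisor $\Gamma_V$ on $\Omega$, supported in $\overline{\D}^2$ (Section \ref{sec pairs}). We call it the \textit{spectral curve}. For a loop $\gamma$ in $\partial\D^2\setminus\sigma_e(V)$, let $\lk(\Gamma_V,\gamma)$ be the intersection number of $\Gamma_V$ with the cone $\{t\gamma:0\leq t\leq2\}$.

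\begin{theorem}\label{pairs}
Let $V$ and $V'$ be isometric pairs with compact cross-commutators and thin spectra. Then $V\approx V'$ if and only if $\sigma_e(V)=\sigma_e(V')$ and
\[
\lk(\Gamma_V,\gamma)=\lk(\Gamma_{V'},\gamma)
\]
for every loop $\gamma$ in $\partial\D^2\setminus\sigma_e(V)$. Moreover, $V$ is a compact perturbation of a doubly commuting pair if and only if $\Gamma_V$ has the same linking numbers as an effective divisor on $\Omega$ made of discs $\{\zeta\}\times\D$ and $\D\times\{\zeta\}$, $\zeta\in\T$.
\end{theorem}

Our last result concerns invariant subspaces.

\begin{coro}\label{submodules}
Let $\clm$ be an invariant subspace of $H^2(\D^n)$ containing a nonzero bounded function, and let $R=S|_{\clm}$. Then $R\approx S$ if and only if $R$ has compact cross-commutators. In that case $C^*(R)$ is unitarily equivalent to $C^*(S)$. Both conclusions hold for the closure in $H^2(\D^2)$ of every nonzero ideal of $\C[z,w]$.
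\end{coro}

In particular, the Izuchi--Izuchi blocks of \cite{DSSS} are all essentially equivalent to $S$. The block $(M_z,\alpha M_z)$ has thin spectrum, and its spectral curve is the disc $w=\alpha z$.

We now indicate the relation to earlier work. Unitary invariants of general isometric tuples, in the form of operator data, go back to Berger, Coburn and Lebow \cite{BCL}; see also \cite{BDFo}. The Fredholm theory we use is due to Curto \cite{Cur}. Li, Li and Wang \cite{LLW} recently proved that the index classifies almost doubly commuting Fredholm tuples up to homotopy. That relation does not preserve the essential spectrum, and their models of the opposite sign use a backward shift, so are not isometric. The essentially unitary case of Theorem \ref{main} follows from \cite{BDF} and the duality theorem of Kahn, Kaminker and Schochet \cite{KKS}. We reduce to that duality through the quantum disc of Klimek and Lesniewski \cite{KL}. For subspaces of finite codimension, the $C^*$-algebraic part of Corollary \ref{submodules} was a problem in \cite{BCL}, solved in \cite{Seto} for $n=2$ and in \cite{DDS} for all $n$.

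We stress two limitations. The classification is modulo compact operators. Also, for thin spectrum we obtain complete invariants but do not determine their range.

Section \ref{sec prelim} describes the essential spectrum. Sections \ref{sec ineq} and \ref{sec anti} prove the two parts of Theorem \ref{anti}. Section \ref{sec invariants} proves Theorem \ref{main}, and the last two sections deduce the explicit classifications.

\section{Preliminaries}\label{sec prelim}

For a commuting tuple $T$, let $d$ be the boundary map of the Koszul complex and $H_p(T)$ its homology, so that $H_0(T)=\clh/\sum T_i\clh$. Let $D_T(\lambda)$ be the operator $d+d^*$ for $T-\lambda$, acting from even to odd forms. It is a square matrix whose nonzero entries are the $\pm(T_i-\lambda_i)$ and their adjoints, so it makes sense over any unital $C^*$-algebra. We use the following standard facts \cite{Cur,EP}.
\begin{itemize}
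\item The complex is exact if and only if $D_T(\lambda)$ is invertible. It has finite-dimensional homology if and only if $D_T(\lambda)$ is Fredholm, and then $\ind D_T(\lambda)=\sum(-1)^p\dim H_p(T-\lambda)$.
\item The complex of $T$ is exact if $\sum T_iA_i=I$ for some $A_i$ commuting with $T$. An invariant subspace gives a long exact sequence in homology.
\item $\sigma(T)\setminus\sigma_e(T)$ is an analytic subset of $\C^n\setminus\sigma_e(T)$.
\end{itemize}
Up to terms which are cross-commutators, $(d+d^*)^2$ is diagonal. For an isometric tuple its entry at $I\subseteq\{1,\ldots,n\}$ is
\begin{equation}\label{laplace}
|I|+\sum_{i\notin I}V_iV_i^*.
\end{equation}
In particular, a doubly commuting tuple has $H_p=0$ for $p\geq1$.

Let $\clt$ be the Toeplitz algebra, $\clk$ the compact operators, and $\clq$ the Calkin algebra. An essentially doubly commuting tuple defines a unital $*$-homomorphism $\pi_V:\clt^{\otimes n}\to\clq$. The closed polydisc is partitioned into the \textit{faces}
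\[
F=\D^I\times\{\zeta\}\qquad(I\subseteq\{1,\ldots,n\},\ \zeta\in\T^{I^c}).
\]
The irreducible representations of $\clt^{\otimes n}$ are indexed by the faces. In the one belonging to $F$, the generators form the tuple $S^F$ on $H^2(\D^I)$ with entries $M_{z_i}$ for $i\in I$ and $\zeta_i$ for $i\notin I$. Its Taylor spectrum is $\overline F$.

The primitive ideal space of $\clt$ is obtained from $\overline{\D}$ by collapsing $\D$ to a point, and the collapsing map is open. Hence the quotients of $\clt^{\otimes n}$ correspond bijectively to the closed unions of faces $\Sigma$. Denote by $\cla_\Sigma$ the quotient belonging to $\Sigma$.

\begin{lemma}\label{faces}
Let $V$ be essentially doubly commuting, and put $\Sigma=\sigma_e(V)$.
\begin{enumerate}
\item $\Sigma$ is a closed union of faces, and $\pi_V$ induces an injection $\cla_\Sigma\to\clq$.
\item If the spectrum is thick, $\Sigma$ is $\overline{\D}^n$ or $\partial\D^n$.
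\item If the spectrum is thin, then $\Sigma\subsetneq\partial\D^n$, the set $\Omega$ is connected, $\sigma(V)$ is nowhere dense, and $\ind V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A matrix over a unital $C^*$-algebra is invertible if and only if it is invertible in every irreducible representation. So for every closed union of faces $\Sigma'$, the generators of $\cla_{\Sigma'}$ have Taylor spectrum $\Sigma'$. Apply this to the range of $\pi_V$ to get (1). Since $\D^n$ is a face, either $\Sigma=\overline{\D}^n$ or $\Sigma\subseteq\partial\D^n$. This gives (2). In case (3), a point of $\partial\D^n\setminus\Sigma$ joins the inside of the polydisc to the outside, so $\Omega$ is connected. Outside the polydisc $D_V(\lambda)$ is invertible. Hence the index is zero and the analytic set $\sigma(V)\cap\Omega$ is nowhere dense.
\end{proof}

For a nonempty closed union of faces $\Sigma$, let $S_\Sigma$ be the tuple of generators in an infinite multiple of a faithful representation of $\cla_\Sigma$. It is doubly commuting, and $\sigma(S_\Sigma)=\sigma_e(S_\Sigma)=\Sigma$.

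\section{An index inequality}\label{sec ineq}

Here we prove Theorem \ref{anti}(2). The third variable allows us to compare the orbits of a vector under two different isometries.

\begin{proof}[Proof of Theorem \ref{anti}(2)]
Put $V'=(V_1,\ldots,V_{n-1})$, $\clw_i=\ker V_i^*$, and $\clw'=\bigcap_{i<n}\clw_i$. By \eqref{laplace}, the Laplacian of $V'$ is Fredholm in each degree $p\geq1$. Hence $H_p(V')$ is finite-dimensional for $p\geq1$, and $\sum_{i<n}V_i\clh$ is closed. So $H_0(V')=\clw'$, and there is a constant $C$ with
\begin{equation}\label{gap}
\|y\|^2-\|P_{\clw'}y\|^2\leq C\sum_{i<n}\|V_i^*y\|^2\qquad(y\in\clh).
\end{equation}
Let $T=P_{\clw'}V_n|_{\clw'}$, so that $T^m=P_{\clw'}V_n^m|_{\clw'}$. The Koszul complex of $(V',V_n-\lambda)$ is the mapping cone of $V_n-\lambda$ on that of $V'$. The finite-dimensional homology spaces contribute nothing to its index. By Lemma \ref{faces}, therefore,
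\[
\ind V=\dim\ker(T-\lambda)^*-\dim\ker(T-\lambda)\qquad(\lambda\in\D).
\]
If $\ind V<0$, every $\lambda\in\D$ is an eigenvalue of $T$. Then $\mathcal N=\{x\in\clw':T^mx\to0\}$ is infinite-dimensional. We show that this is impossible.

For $x\in\mathcal N$, \eqref{gap} gives
\begin{equation}\label{leak}
\|x\|^2\leq C\sum_{i<n}\sup_m\|V_i^*V_n^mx\|^2.
\end{equation}
Fix $i<n$. Since $n\geq3$, we can choose $k=k(i)<n$ with $k\neq i$. From $V_i^*=V_k^{*l}V_i^*V_k^l$ we obtain
\[
\|V_i^*V_n^mx\|\leq\|V_i^*V_n^mV_k^lx\|
\leq\|V_i^*V_k^lx\|+\|[V_i^*,V_n^m]V_k^lx\|.
\]
The vectors $V_k^lx$ are mutually orthogonal, so the last term tends to zero as $l\to\infty$. Next put $y_s=P_{\clw_i}V_k^sx$. Then $y_0=x$ and $y_{s+1}=P_{\clw_i}V_ky_s$, whence $\|y_s\|^2-\|y_{s+1}\|^2=\|[V_i^*,V_k]y_s\|^2$. As $\|V_i^*V_k^lx\|^2=\|x\|^2-\|y_l\|^2$, it follows that
\[
\sup_m\|V_i^*V_n^mx\|^2\leq\sum_{s\geq0}\|[V_i^*,V_k]P_{\clw_i}V_k^sx\|^2.
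\]
If $\{x_\alpha\}$ is orthonormal in $\mathcal N\subseteq\clw_k$, then so is $\{V_k^sx_\alpha\}_{s,\alpha}$. Summing \eqref{leak} over $\alpha$ gives $\dim\mathcal N\leq C\sum_{i<n}\|[V_i^*,V_{k(i)}]\|_2^2<\infty$.
\end{proof}

\section{On anti-shifts}\label{sec anti}

This section proves Theorem \ref{anti}(1). The negative index comes from $n$ lines in $\C^{n-1}$. Compactness would require these lines to be pairwise orthogonal, so we let the inner product vary slowly with a position $a\in\Z^n$. The resulting maps are only contractive, and dilating them creates new cross-commutators. These are damped by an infinite electrical ladder.

We begin with the dilation. Let $\ve_1,\ldots,\ve_n$ be the standard basis of $\Z^n$. Let $\mathsf E$ be a countable set of \textit{edges}. Each edge $e$ has a \textit{colour} $c(e)\in\{1,\ldots,n\}$ and a weight $\omega_e:\Z\to(0,\infty)$ with $\omega_e(0)=1$. Put $\delta_e(t)=1-\omega_e(t+1)/\omega_e(t)$, and assume:
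\begin{itemize}
\item[(W1)] $0\leq\delta_e(t)\leq\frac12$, and for each $t$ only finitely many $\delta_e(t)$ are nonzero;
\item[(W2)] for each $\eta>0$, only finitely many pairs $(e,t)$ have $\delta_e(t)>\eta$.
\end{itemize}
For $a\in\Z^n$, let $X_a$ be $\ell^2(\mathsf E)$ with the equivalent norm
\[
\|x\|_a^2=\sum_e\omega_e(a_{c(e)})|x_e|^2.
\]
Let $\Delta_j=\Delta_j(a)$ be the diagonal operator on $X_a$ with entries $\delta_e(a_j)^{1/2}$ at edges of colour $j$, and zero elsewhere. It has finite rank, and
\[
\|x\|_{a+\ve_j}^2=\|x\|_a^2-\|\Delta_jx\|_a^2.
\]
Put $G_a=\ell^2(\{(e,t):t<a_{c(e)}\})$ and $\hat\clh=\bigoplus_a(X_a\oplus G_a)$. Define an isometry $\hat V_j$, mapping the summand $a$ into the summand $a+\ve_j$, by
\[
\hat V_j(x\oplus g)=x\oplus\Big(g+\sum_{c(e)=j}\big(\omega_e(a_j)\delta_e(a_j)\big)^{1/2}x_e\,1_{(e,a_j)}\Big).
\]
The coordinates belonging to one edge $e$ span a reducing subspace of the form $\clh_e\otimes\ell^2(\Z^{n-1})$. There $\hat V_{c(e)}$ acts on the first factor, and the other $\hat V_k$ are the bilateral shifts of the second. Hence $\hat V$ is doubly commuting.

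Let $L_a\subseteq\ell^2(\mathsf E)$ be closed subspaces such that each $L_a$ is contained in $L_{a+\ve_j}$ with finite codimension. Then
\begin{equation}\label{defH}
\clh=\bigoplus_a(L_a\oplus G_a)
\end{equation}
is invariant under $\hat V$. Put $V=\hat V|_{\clh}$. Let $P=P(a)$ and $Q_j=Q_j(a)$ be the orthogonal projections of $X_a$ onto $L_a$ and $L_{a+\ve_j}\ominus L_a$.

\begin{lemma}\label{dilation}
Suppose that for all $i\neq j$,
\begin{equation}\label{three}
\|\Delta_jP\Delta_i\|+\|\Delta_jQ_i\|+\|Q_jQ_i\|\longrightarrow0\qquad(|a|\to\infty).
\end{equation}
Then $V$ is essentially doubly commuting.
\end{lemma}

\begin{proof}
Put $Y_j=P_{\clh}\hat V_j|_{\clh^\perp}$. Since $\hat V$ is doubly commuting, $[V_i^*,V_j]=Y_jY_i^*$. Now $\clh^\perp=\bigoplus_a(X_a\ominus L_a)$, and for $u\in X_a\ominus L_a$,
\[
\|Y_ju\|^2=\|u\|_a^2-\inf\{\|u+l\|^2_{a+\ve_j}:l\in L_{a+\ve_j}\}.
\]
The vector $u'=u-Q_ju$ is orthogonal to $L_{a+\ve_j}$ in $X_a$, and $\|\Delta_j\|^2\leq\frac12$. So, for $l\in L_{a+\ve_j}$,
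\[
\|u'+l\|_{a+\ve_j}^2=\|u'\|_a^2+\|l\|_a^2-\|\Delta_j(u'+l)\|_a^2\geq\|u'\|_a^2-2\|\Delta_ju'\|_a^2.
\]
Consequently
\[
\|Y_ju\|^2\leq\|Q_ju\|_a^2+2\|\Delta_ju'\|_a^2\leq4\big(\|Q_ju\|_a^2+\|\Delta_ju\|_a^2\big).
\]
Thus on this summand $Y_ju=K_j(Q_ju\oplus\Delta_ju)$ with $\|K_j\|\leq2$. As $\Delta_j\Delta_i=0$, the corresponding block of $Y_jY_i^*$ is
\[
K_j\begin{bmatrix}Q_jQ_i&Q_j\Delta_i\\ \Delta_jQ_i&-\Delta_jP\Delta_i\end{bmatrix}K_i^*.
\]
These blocks have finite rank, act between mutually orthogonal summands, and tend to zero in norm.
\end{proof}

Next we describe the ladder. Let $\mathsf D$ be the set of dyadic rationals in $(0,1)$. For $r=k2^{-\ell}$ with $k$ odd, put
\[
\ell(r)=\ell,\qquad \mu_r=4^{-\ell},\qquad c(r)\equiv\ell\pmod n.
\]
Then $\sum\mu_r=\frac12$, and every open interval in $(0,1)$ contains points of all colours. We consider sequences $y=(y_r)_{r\in\mathsf D}$ with $\sum|y_r|^2/\mu_r<\infty$. They are summable, and we put
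\[
\iota_u(y)=\sum_{r>u}y_r\qquad(0\leq u<1).
\]
Think of $y_r$ as a current leaving the ladder at $r$, and of $\iota_u$ as the current passing $u$. For $\tau\in\mathbb R^n$ define
\begin{gather*}
\rho_r(\tau)=\exp\big(-\sgn(\tau_{c(r)})\,(|\tau_{c(r)}|-\ell(r))_+\big),\\
\cle_\tau(y)=\sum_r\rho_r(\tau)\Big(\frac{|y_r|^2}{\mu_r}+\mu_r|\iota_r(y)|^2\Big),\qquad
s(\tau)=\min_{\iota_0(y)=1}\cle_\tau(y).
\end{gather*}
Part (2) of the next lemma says that a point $p$ screens off everything to its right when $|\tau_{c(p)}|$ is large, whatever the sign of $\tau_{c(p)}$.

\begin{lemma}\label{ladder}
\begin{enumerate}
\item If $\tau\in[0,\infty)^n$ and $m=\max_j\tau_j$, then $e^{-m}\leq s(\tau)\leq Ce^{-m/3}$, where $C$ depends only on $n$.
\item Let $0\leq b<p<r$ with $p,r\in\mathsf D$. Suppose $\cle_\tau(y)\leq1$, and that $y$ is $\cle_\tau$-orthogonal to every $z$ supported in $(b,1)$ with $\iota_0(z)=0$. Then
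\[
|y_r|+|\iota_r(y)|\leq C_{p,r}\big(1+\rho_r(\tau)^{-1}\big)e^{-|\tau_{c(p)}|/2},
\]
where $C_{p,r}$ depends only on $p$ and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $e^{-m}\leq\rho_r\leq1$, and the lower bound follows from the Cauchy--Schwarz inequality. For the upper bound choose $\ell\in(m/4,m/4+n]$ so that $r=2^{-\ell}$ has $\tau_{c(r)}=m$. Taking $y=1_r$ gives
\[
s(\tau)\leq e^{\ell-m}4^\ell+\sum_{p<r}\mu_p=(4e)^\ell e^{-m}+\tfrac12 4^{-\ell}\leq Ce^{-m/3}.
\]

(2) Write $\iota_v=\iota_v(y)$ and fix $u\geq p$. By hypothesis, $y$ is the unique minimizer of $\cle_\tau$ among the sequences that agree with it on $(0,u]$ and have the same $\iota_u$. Let $\Pi$ be the nearest point map of $\C$ onto the segment $[0,\iota_u]$. It is $1$-Lipschitz and fixes both endpoints. So the Stieltjes measure of $v\mapsto\Pi(\iota_v)$ on $(u,1)$ is dominated by the atomic measure $|y|$. Hence there is a competitor $y'$ with $|y'|\leq|y|$ and $\iota_v(y')=\Pi(\iota_v)$ for $v\geq u$. Its energy is no larger, so $y'=y$.

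We conclude that $\iota_v\in[0,\iota_u]$ whenever $p\leq u\leq v$. After multiplying $y$ by a unimodular constant, $\iota$ is nonnegative and nonincreasing on $[p,1)$. So $y\geq0$ on $(p,1)$, and
\begin{equation}\label{current}
0\leq y_r,\ \iota_r\leq\iota_p\leq(\rho_p\mu_p)^{-1/2}.
\end{equation}
Put $\phi_u=\rho_uy_u/\mu_u$. For $u>p$ in $\mathsf D$, orthogonality to $1_p-1_u$ reads
\[
\phi_p=\phi_u+\sum_{p\leq v<u}\rho_v\mu_v\iota_v,
\]
and all terms on the right are nonnegative. Taking first $u=r$ and then $u>r$, we get
\begin{equation}\label{voltage}
\rho_ry_r/\mu_r,\ \rho_r\mu_r\iota_r\leq\phi_p\leq(\rho_p/\mu_p)^{1/2}.
\end{equation}
Use \eqref{current} if $\tau_{c(p)}\leq0$, and \eqref{voltage} otherwise.
\end{proof}

We now assemble the tuple. Let $\clf=\C^n/\C(1,\ldots,1)$, and let $\xi_i\in\clf$ be the class of the $i$th basis vector. Define an increasing family of subspaces by
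\[
\clf_a=\begin{cases}
\clf&\text{if every coordinate of $a$ is positive},\\
\C\xi_i&\text{if $a_i$ is the only nonpositive coordinate},\\
\{0\}&\text{otherwise}.
\end{cases}
\]
For each nonempty proper subset $J$ of $\{1,\ldots,n\}$, define $\tau^J(a)\in\mathbb R^n$ by
\[
\tau^J(a)_j=\sgn(a_j)\log(1+|a_j|)\cdot
\begin{cases}6^{|J|-2n}&\text{if }j\in J,\\ 6^{|J|-n}&\text{if }j\notin J.\end{cases}
\]
Take one ladder for each pair $\nu=(J,i)$ with $i\neq\min J$. At each $r\in\mathsf D$ it has two edges, $(\nu,r,0)$ and $(\nu,r,1)$. Both have colour $c(r)$ and weight $\rho_r(\tau^J(a))$, which is a function of $a_{c(r)}$ alone. The increments of $\tau^J_j$ are at most $\log2$ and tend to zero, and $\rho_r=1$ while $|\tau_{c(r)}|\leq\ell(r)$. So (W1) and (W2) hold.

Identify a family of sequences $(y^\nu)$ with the vector $x\in\ell^2(\mathsf E)$ given by
\[
x_{(\nu,r,0)}=\mu_r^{-1/2}y_r^\nu,\qquad x_{(\nu,r,1)}=\mu_r^{1/2}\iota_r(y^\nu).
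\]
Then $\|x\|_a^2=\sum_{\nu=(J,i)}\cle_{\tau^J(a)}(y^\nu)$. Let $L$ be the closed subspace of those $x$ for which there is $v=[v_1,\ldots,v_n]\in\clf$ with
\[
\iota_0(y^{(J,i)})=v_i-v_{\min J}\qquad\text{for all }(J,i).
\]
This $v$ is unique; call it $\beta(x)$. Put
\[
L^0=\ker\beta,\qquad L_a=\beta^{-1}(\clf_a),
\]
and let $M_a$ be the orthogonal complement of $L^0$ in $L$ with respect to $\|\cdot\|_a$. Then $\beta$ maps $M_a$ isometrically onto $\clf$ with the norm
\begin{equation}\label{quotient}
|v|_a^2=\sum_Js_J(a)\sum_{l\neq\min J}|v_l-v_{\min J}|^2,\qquad s_J(a):=s(\tau^J(a)).
\end{equation}
Define $\check S$ to be the tuple $V$ on the space \eqref{defH}.

\begin{lemma}\label{compact}
$\check S$ is essentially doubly commuting.
\end{lemma}

\begin{proof}
We verify \eqref{three}. Both $Q_i$ and $P-P_{L^0}$ are subprojections of $P_{M_a}$. So it is enough to show that the three operators below tend to zero as $|a|\to\infty$. Fix $\eta>0$, and call $(e,t)$ \textit{large} if $\delta_e(t)>\eta$. There are finitely many large pairs.

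\smallskip\noindent\textit{The operator $\Delta_jP_{M_a}$.} For a unit vector $x\in M_a$,
\[
\|\Delta_jx\|_a^2\leq\eta+\sum\omega_e(a_j)|x_e|^2,
\]
where we sum over the edges of colour $j$ with $(e,a_j)$ large. Consider such an edge, located at $r$. Then $a_j$ is bounded, so $\max_{k\neq j}|a_k|\to\infty$. Fix in $(0,r)$ one point of each colour. Each ladder component of $x$ satisfies the hypothesis of Lemma \ref{ladder}(2) with $b=0$. Taking for $p$ the point whose colour $k$ maximizes $|a_k|$, we get $x_e\to0$, uniformly in $x$.

\smallskip\noindent\textit{The operator $\Delta_jP_{L^0}\Delta_i$.} Let $u_e$ be the normalized basis vectors of $X_a$. Up to an error $2\sqrt\eta$, the norm is at most the sum of the numbers $|\langle P_{L^0}u_e,u_f\rangle_a|$, where $c(e)=i$, $c(f)=j$, and $(e,a_i)$, $(f,a_j)$ are large. Such a number is zero unless $e$ and $f$ lie in the same ladder. Their colours differ, so they are then located at distinct points. By symmetry we may assume that $e$ is at $b$ and $f$ is at $r>b$.

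The vector $P_{L^0}u_e$ has norm at most one and is orthogonal to every element of $L^0$ that vanishes at $e$. This includes every $z$ supported in $(b,1)$ with $\iota_0(z)=0$. As $a_i$ and $a_j$ are bounded, $\max_{k\neq i,j}|a_k|\to\infty$. Fix in $(b,r)$ one point of each colour. Lemma \ref{ladder}(2) shows as before that $\langle P_{L^0}u_e,u_f\rangle_a\to0$.

\smallskip\noindent\textit{The operator $Q_jQ_i$.} It is zero unless $a_i=a_j=0$ and all other coordinates are positive. In that case its norm is the cosine of the angle between $\xi_i$ and $\xi_j$ for the norm \eqref{quotient}. The $J$th form in \eqref{quotient} makes these vectors orthogonal unless $\min J\in\{i,j\}$. Therefore
\[
\|Q_jQ_i\|\leq C\sum_{J\cap\{i,j\}\neq\emptyset}s_J(a)\Big/\sum_Js_J(a).
\]
Suppose that $i\in J$; the case $j\in J$ is the same. Put $J'=J\setminus\{i\}$ if $|J|\geq2$, and let $J'$ be the complement of $J$ if $J=\{i\}$. Since $a_i=0$, in both cases $0\leq\tau^{J'}(a)\leq\tau^J(a)/6$ coordinatewise. With $m=\max_k\tau^J(a)_k$, Lemma \ref{ladder}(1) gives
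\[
s_J(a)/s_{J'}(a)\leq Ce^{-m/3}e^{m/6}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{anti}(1)]
It remains to compute the Koszul homology of $\check S$. Consider the invariant subspaces
\[
\clh_1=\bigoplus_aG_a\ \subseteq\ \clh_2=\bigoplus_a(L^0\oplus G_a)\ \subseteq\ \clh.
\]
Sorting edges by colour splits $\clh_1$ into $n$ summands, on each of which some $V_k$ is unitary. On $\clh_2/\clh_1$ the operator induced by $V_1$ is invertible, by (W1). So $\check S$ has the same homology as the tuple of inclusion maps on
\[
\clh/\clh_2=\bigoplus_a(\clf_a,|\cdot|_a).
\]
The Koszul complex of this tuple is the orthogonal sum, over $a$, of finite complexes with $p$th term $\bigoplus_{|I|=p}\clf_{a-\ve_I}$, where $\ve_I=\sum_{i\in I}\ve_i$. If $a_k\neq1$ for some $k$, the inclusions in direction $k$ within this complex are bijective. Their inverses have norm at most $\sqrt2$, and provide uniformly bounded contracting homotopies. For $a=(1,\ldots,1)$ the complex is, up to signs,
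\[
\C\xi_1\oplus\cdots\oplus\C\xi_n\longrightarrow\clf.
\]
This map is onto and has a one-dimensional kernel. Hence $H_1(\check S)=\C$ and all other homology vanishes.
\end{proof}

\section{Complete essential invariants}\label{sec invariants}

For a separable unital nuclear $C^*$-algebra $\cla$, let $\Ext(\cla)=K^1(\cla)$. Its elements are the unital $*$-homomorphisms $\cla\to\clq$, modulo conjugation by unitaries of $\clq$ and addition of liftable ones. We need three standard facts; see \cite{Bla}.
\begin{itemize}
\item[(E1)] If $\cla$ has a character, two injective unital $*$-homomorphisms with the same class are conjugate by the image of a unitary operator. This is a consequence of Voiculescu's theorem; the character is used to correct the index of the conjugating unitary.
\item[(E2)] Extensions of nuclear algebras give six-term exact sequences for $K^*$.
\item[(E3)] A $*$-homomorphism of separable type I algebras that is an isomorphism on $K$-theory is a $KK$-equivalence.
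\end{itemize}
Suppose that $T$ is a commuting tuple in $\cla$, and that $D_T(\lambda)$ is invertible for $\lambda$ in an open set $\Omega$. Sending $\pi$ to the family $\pi(D_T(\lambda))$ of invertible elements over $\clq$ defines a homomorphism
\[
\Ind:\Ext(\cla)\to K^0(\Omega).
\]
Indeed, liftable $\pi$ give the zero class by Kuiper's theorem. This homomorphism is natural for unital $*$-homomorphisms that respect the tuple $T$.

The commutative case is Alexander duality in $K$-theory \cite{KKS}. We recall how the form we need follows from Poincar\'e duality.

\begin{lemma}\label{alexander}
For a compact set $X\subseteq\C^n$ and the tuple of coordinate functions, $\Ind:\Ext(C(X))\to K^0(\C^n\setminus X)$ is injective.
\end{lemma}

\begin{proof}
Let $B$ be a closed ball with $X$ in its interior. Put $X'=X\cup\partial B$ and $O=B\setminus X'$. Let $\Theta\in RK^0(O;C_0(O))$ be the Thom class of the diagonal. By \cite[Theorem 4.10]{Kas}, $y\mapsto\Theta\otimes y$ is an isomorphism of $K^0(C_0(O))$ onto the representable group $RK^0(O)$.

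Since $K^1(C(B))=0$, each class in $\Ext(C(X'))$ is a boundary $\partial y$, with $y\in K^0(C_0(O))$. The family $D_z(\lambda)$, $\lambda\in O$, is invertible for $z\in X'$. As a function of $z\in B$ it is the Bott symbol centred at $\lambda$, so its boundary class is $\pm\Theta$. Hence $\Ind(\partial y)=\pm\Theta\otimes y$, and $\Ind$ is injective on $\Ext(C(X'))$. Finally, $\Ext(C(X))$ is a direct summand of this group.
\end{proof}

To pass from $C(\Sigma)$ to $\cla_\Sigma$, we use the quantum discs of \cite{KL}, all at once. Let $\clb$ be the universal unital $C^*$-algebra generated by a central element $0\leq q\leq1$ and a contraction $Z$ with
\[
Z^*Z-qZZ^*=1-q.
\]
Setting $q=0$ and $q=1$ gives surjections $\clb\to\clt$ and $\clb\to C(\overline{\D})$. Let $\cli$ be the ideal generated by $1-ZZ^*$. It is mapped onto $\clk$ and onto $C_0(\D)$, respectively, and $\clb/\cli=C([0,1]\times\T)$.

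\begin{lemma}\label{disc}
$\clb$ is of type I, and the maps $\cli\to\clk$ and $\cli\to C_0(\D)$ are $KK$-equivalences.
\end{lemma}

\begin{proof}
In the quotient where $q\leq c<1$, we have $Z^*Z\geq1-c$, so $Z=v|Z|$ for an isometry $v$. Iterating the identity $Z^*Z=1-q+qv(Z^*Z)v^*$ gives
\[
Z^*Z=(1-q)\sum_{k\geq0}q^kv^kv^{*k}.
\]
Conversely, this formula produces a solution of the relations from any isometry $v$. So the quotient is $C([0,c])\otimes\clt$, compatibly in $c$. Hence the kernel of $\clb\to C(\overline{\D})$ is the contractible algebra $C_0([0,1))\otimes\clt$. It follows that $\clb$ is of type I, with $K_0(\clb)=\Z[1]$ and $K_1(\clb)=0$. Thus $\clb\to\clt$ and $\clb\to C(\overline{\D})$ are both isomorphisms on $K$-theory. So are the evaluations $\clb/\cli\to C(\T)$. The five lemma and (E3) finish the proof.
\end{proof}

\begin{theorem}\label{injective}
For every nonempty closed union of faces $\Sigma$, the homomorphism $\Ind:\Ext(\cla_\Sigma)\to K^0(\C^n\setminus\Sigma)$ is injective.
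\end{theorem}

\begin{proof}
An irreducible representation of $\clb^{\otimes n}$ is a tensor product of irreducible representations of $\clb$. Assign to it the face $\D^I\times\{\zeta\}$, where $I$ is the set of factors that do not annihilate $\cli$, and $Z_j=\zeta_j$ in the other factors. This is a continuous map from the primitive ideal space of $\clb^{\otimes n}$ to that of $\clt^{\otimes n}$. So $\Sigma$ determines a quotient $\clb_\Sigma$ of $\clb^{\otimes n}$, with surjections
\begin{equation}\label{zigzag}
\cla_\Sigma\longleftarrow\clb_\Sigma\longrightarrow C(\Sigma)
\end{equation}
that respect the generating tuples. In a representation assigned to $F$, the tuple $Z$ has Taylor spectrum in $\overline F$. Hence $D_Z(\lambda)$ is invertible over $\clb_\Sigma$ for $\lambda\notin\Sigma$.

Filter the three algebras by the ideals belonging to the faces with $|I|\geq k$. Put $\Sigma_I=\{\zeta:\D^I\times\{\zeta\}\subseteq\Sigma\}$, a compact set. On the $k$th subquotients, \eqref{zigzag} is the direct sum over $|I|=k$ of
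\[
\clk^{\otimes k}\otimes C(\Sigma_I)\longleftarrow
\cli^{\otimes k}\otimes C([0,1]^{n-k}\times\Sigma_I)\longrightarrow
C_0(\D^k)\otimes C(\Sigma_I).
\]
By Lemma \ref{disc} these maps are $KK$-equivalences. By (E2) and the five lemma, both maps in \eqref{zigzag} induce isomorphisms on $\Ext$. These commute with $\Ind$, so Lemma \ref{alexander} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both invariants depend only on the unitary equivalence class of the image of $V$ in the Calkin algebra. Conversely, suppose that they agree, and put $\Sigma=\sigma_e(V)$. By Lemma \ref{faces}, $\pi_V$ and $\pi_{V'}$ induce injective unital maps $\cla_\Sigma\to\clq$. By Theorem \ref{injective}, they have the same class. A nonempty closed union of faces meets $\T^n$, so $\cla_\Sigma$ has a character. Now (E1) gives $V\approx V'$.
\end{proof}

In particular, $V\approx S_{\sigma_e(V)}$ whenever $\sigma(V)=\sigma_e(V)$, since then $\Ind V=0$.

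\section{Classification of tuples with thick spectrum}

\begin{proof}[Proof of Theorem \ref{thick}]
Outside $\overline{\D}^n$ the family $D_V$ is invertible, so its class there is zero. If $\sigma_e(V)=\overline{\D}^n$, Theorem \ref{main} therefore gives $V\approx S^{(\infty)}$. Otherwise $\sigma_e(V)=\partial\D^n$. The only other component of $\Omega$ is then the contractible set $\D^n$, so $\Ind V$ is determined by $\ind V$.

The tuples $S^{(m)}$ and $\check S^{(m)}$ are Fredholm of index $m$ and $-m$. By Lemma \ref{faces}, their essential spectrum is $\partial\D^n$. The tuple $S_0$ has infinite multiplicity and spectrum $\partial\D^n$. So it has the same essential spectrum, and index zero. Theorem \ref{main} now yields the list. The remaining assertions follow from \eqref{laplace} and Theorem \ref{anti}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{submodules}]
Let $f\in\clm$ be bounded, and choose $\lambda\in\D^n$ with $f(\lambda)\neq0$. Write
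\[
f(\lambda)-f=\sum_i(z_i-\lambda_i)g_i\qquad(g_i\in H^\infty(\D^n)).
\]
The algebra $H^\infty(\D^n)$ acts on $H^2(\D^n)/\clm$, and $f$ acts as zero. So the Koszul complex of this quotient is exact at $\lambda$. Hence $R-\lambda$ is Fredholm of index $1$, like $S-\lambda$. If the cross-commutators are compact, Lemma \ref{faces} and Theorem \ref{thick} give $R\approx S$. The converse is clear.

Assume $R\approx S$. The operator $\prod_i(I-R_iR_i^*)$ is then compact. It is nonzero because it fixes $\bigcap_i\ker R_i^*$, and this space is nonzero: an element of $\clm$ of least vanishing order at the origin is not in the closure of $\sum z_i\clm$. Also, $R$ is irreducible. Indeed, if $g$ and $h$ lie in orthogonal reducing subspaces, then $g\bar h=0$ almost everywhere on $\T^n$, so $g=0$ or $h=0$. Therefore $C^*(R)$ contains the compact operators, as does $C^*(S)$. The unitary implementing $R\approx S$ thus carries $C^*(R)$ onto $C^*(S)$.

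Finally, Yang proved that the closure in $H^2(\D^2)$ of any polynomial ideal has Hilbert--Schmidt cross-commutator \cite{Yang}; see also \cite[Section 4.2]{YangS}.
\end{proof}

\section{Classification of pairs}\label{sec pairs}

Let $V$ be a pair with compact cross-commutator and thin spectrum. Put $\Sigma=\sigma_e(V)$, $\Omega=\C^2\setminus\Sigma$, and $U=\{\lambda:\min_i|\lambda_i|<1\}$. We first define the spectral curve.

\begin{lemma}\label{pencil}
For $\lambda\in U$, the Koszul complex of $V-\lambda$ contains $\Lambda_V(\lambda)$ as a subcomplex with exact quotient.
\end{lemma}

\begin{proof}
The Koszul complex is $\clh\to\clh\oplus\clh\to\clh$, with maps
\[
h\mapsto(V_1-\lambda_1)h\oplus(V_2-\lambda_2)h,\qquad
x\oplus y\mapsto(V_2-\lambda_2)x-(V_1-\lambda_1)y.
\]
The surjections $I$, $V_1^*\oplus V_2^*$ and $V_1^*V_2^*$ intertwine it with the Koszul complex of $(I-\lambda_1V_1^*,I-\lambda_2V_2^*)$, which is exact for $\lambda\in U$. Their kernels are $\{0\}$, $\clw_1\oplus\clw_2$ and $\clw$.
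\end{proof}

By Lemmas \ref{faces} and \ref{pencil}, $\Lambda_V$ is a holomorphic Fredholm family on $\Omega\cap U$ which is invertible on a dense set. Locally it is holomorphically equivalent to the direct sum of an identity operator and a square matrix function. The determinants of these matrices define an effective divisor $\Gamma_V$, with support $\sigma(V)\cap\Omega\cap U$. The other points of the analytic set $\sigma(V)\cap\Omega$ lie on $\T^2$, and are isolated by the maximum principle. So $\Gamma_V$ is a divisor on all of $\Omega$.

\begin{proof}[Proof of Theorem \ref{pairs}]
The connected open set $\Omega$ has the homotopy type of a complex of dimension at most three. So the class $\Ind V$, which has rank zero, is determined by $c_1(\Ind V)\in H^2(\Omega;\Z)$.

Map a closed oriented surface into $\Omega$ so that it misses the isolated points of $\sigma(V)$ and meets the support of $\Gamma_V$ transversally at regular points. On this surface $D_V$ is invertible except at the finitely many crossings. By Lemma \ref{pencil}, the contribution of a crossing to $c_1$ is the winding number of the local determinant, up to a universal sign. Thus $c_1(\Ind V)$ evaluates on the surface, up to that sign, as the intersection number with $\Gamma_V$.

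Now cover $\Omega$ by the open sets
\[
\Omega_1=\D^2\cup\{t\zeta:\zeta\in\partial\D^2\setminus\Sigma,\ t\geq1\},\qquad
\Omega_2=\C^2\setminus\overline{\D}^2.
\]
The first is star-shaped, the second is homotopy equivalent to the $3$-sphere, and their intersection is homotopy equivalent to $\partial\D^2\setminus\Sigma$. By the Mayer--Vietoris sequence, $H_1(\Omega)$ is free and
\[
H_2(\Omega)\cong H_1(\partial\D^2\setminus\Sigma).
\]
Under this isomorphism a loop $\gamma$ corresponds to the cone $\{t\gamma:0\leq t\leq2\}$, closed up by a disc in $\Omega_2$. That disc misses $\Gamma_V$. Hence $\Ind V$ determines, and is determined by, the numbers $\lk(\Gamma_V,\gamma)$. The first assertion now follows from Theorem \ref{main}.

A doubly commuting pair with thin spectrum has no summand $S$. By \cite{Slo} it is a direct sum of three pairs, each having a unitary entry, so its spectrum lies in $\partial\D^2$. By the maximum principle, its spectral curve consists of faces.

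Conversely, let $\Gamma=\sum_km_kF_k$ be an effective divisor on $\Omega$ whose components are faces. These faces are closed in $\Omega$ and form a locally finite family there. Also, $S^{F_k}$ has essential spectrum $\overline{F_k}\setminus F_k\subseteq\Sigma$ and spectral curve $F_k$, and its Koszul operator is bounded below by the distance to $\overline{F_k}$. So the doubly commuting pair
\[
S_\Sigma\oplus\bigoplus_k(S^{F_k})^{(m_k)}
\]
has essential spectrum $\Sigma$ and spectral curve $\Gamma$. If $\Gamma$ and $\Gamma_V$ have the same linking numbers, this pair is essentially equivalent to $V$.
\end{proof}

We end with two questions left open by these results. The graph of every inner function $\theta$ is the spectral curve of $(M_z,M_\theta)$, and every distinguished variety supports a spectral curve \cite{AM}. We do not have an intrinsic description of all spectral curves.

\begin{question}
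Let $\Sigma\subsetneq\partial\D^2$ be a closed union of faces. Is every effective divisor on $\C^2\setminus\Sigma$ supported in $\overline{\D}^2$ the spectral curve of an isometric pair with compact cross-commutator and essential spectrum $\Sigma$?
\end{question}

Theorem \ref{anti} shows that for $n\geq3$ negative index becomes possible somewhere between the Hilbert--Schmidt and the compact operators.

\begin{question}
For $n\geq3$, for which $p>2$ is there an anti-shift with cross-commutators in the Schatten $p$-class?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \textit{Distinguished varieties}, Acta Math. 194 (2005), 133--153.

\bibitem{BDFo} H. Bercovici, R. G. Douglas and C. Foias, \textit{On the classification of multi-isometries}, Acta Sci. Math. (Szeged) 72 (2006), 639--661.

\bibitem{BCL} C. A. Berger, L. A. Coburn and A. Lebow, \textit{Representation and index theory for $C^*$-algebras generated by commuting isometries}, J. Funct. Anal. 27 (1978), 51--99.

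\bibitem{Bla} B. Blackadar, \textit{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore, \textit{Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. 105 (1977), 265--324.

\bibitem{Cur} R. E. Curto, \textit{Fredholm and invertible $n$-tuples of operators. The deformation problem}, Trans. Amer. Math. Soc. 266 (1981), 129--159.

\bibitem{DDS} B. K. Das, R. Debnath and J. Sarkar, \textit{On certain commuting isometries, joint invariant subspaces and $C^*$-algebras}, arXiv:1711.00769.

\bibitem{DSSS} S. De, J. Sarkar, P. Shankar and Sankar T. R., \textit{Isometric pairs with compact and normal cross-commutator}, arXiv:2401.10807.

\bibitem{EP} J. Eschmeier and M. Putinar, \textit{Spectral decompositions and analytic sheaves}, Oxford University Press, 1996.

\bibitem{KKS} D. S. Kahn, J. Kaminker and C. Schochet, \textit{Generalized homology theories on compact metric spaces}, Michigan Math. J. 24 (1977), 203--224.

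\bibitem{Kas} G. G. Kasparov, \textit{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem{KL} S. Klimek and A. Lesniewski, \textit{A two-parameter quantum deformation of the unit disc}, J. Funct. Anal. 115 (1993), 1--23.

\bibitem{LLW} C. Li, G. Li and K. Wang, \textit{Path components of almost doubly commuting Fredholm tuples}, arXiv:2611.15994.

\bibitem{Pop} D. Popovici, \textit{A Wold-type decomposition for commuting isometric pairs}, Proc. Amer. Math. Soc. 132 (2004), 2303--2314.

\bibitem{Sar} J. Sarkar, \textit{Wold decomposition for doubly commuting isometries}, Linear Algebra Appl. 445 (2014), 289--301.

\bibitem{Seto} M. Seto, \textit{On the Berger--Coburn--Lebow problem for Hardy submodules}, Canad. Math. Bull. 47 (2004), 456--467.

\bibitem{Slo} M. S{\l}oci\'nski, \textit{On the Wold-type decomposition of a pair of commuting isometries}, Ann. Polon. Math. 37 (1980), 255--262.

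\bibitem{Yang} R. Yang, \textit{The Berger--Shaw theorem in the Hardy module over the bidisk}, J. Operator Theory 42 (1999), 379--404.

\bibitem{YangS} R. Yang, \textit{A brief survey of operator theory in $H^2(\D^2)$}, arXiv:1810.00133.

\end{thebibliography}

\end{document}
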